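\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nil}{Nil}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{Deciding Isomorphism of Two-Generator Metabelian Groups}
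\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which decides whether two metabelian groups, each generated by two
elements, are isomorphic. Its main ingredient works in any number of indeterminates:
given arbitrary ideals $I,J$ of $\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$, we compute all
monomial changes of coordinates in $\GL_n(\ZZ)$ which carry $I$ to~$J$. First we combine
orbit algorithms for arithmetic groups with exponent lattices. Then we show that the
initial ideals of a primary ideal determine a coordinate change, up to finitely many
choices, on a certain subquotient of~$\ZZ^n$. What remains is a congruence condition in
positive characteristic, and an orbit problem twisted by characters in characteristic zero.
Finally, we pass from primary ideals to arbitrary ideals, and from ideals to groups.
\end{abstract}

\keywords{metabelian group, isomorphism problem, Laurent polynomial ideal, initial ideal,
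exponent lattice, arithmetic group}
\subjclass[2020]{Primary 20F10; Secondary 20F16, 13P10, 14T10.}

\maketitle

\section{Introduction}

A group is \textit{metabelian} if its derived subgroup is abelian. By a theorem of
Hall~\cite{Hall}, every finitely generated metabelian group is the quotient of a free
metabelian group of finite rank by the normal closure of finitely many elements. Such a
description is called a \textit{metabelian presentation}. The \textit{isomorphism problem}
asks for an algorithm which decides whether two metabelian presentations define
isomorphic groups.

Many other questions about these groups are decidable, among them the word problem and the
conjugacy problem (see~\cite{BCR,Nos}). Baumslag, Mikhailov and Orr~\cite{BMO} single out
the isomorphism problem as the major open problem of the subject. Solutions are known for
polycyclic groups~\cite{Seg} and for the recognition of free metabelian groups~\cite{GM}.
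We know of no earlier solution for groups with two generators, a class which contains
the lamplighter groups, the solvable Baumslag--Solitar groups, and the largest metabelian
quotients of all two-bridge link groups. This paper settles that case.

\begin{theorem}\label{thm:groups}
There is an algorithm which, given two metabelian presentations on two generators,
decides whether they define isomorphic groups.
\end{theorem}

No further finiteness condition is needed, and the groups may have torsion. We do not
solve the problem for three or more generators, apart from the class in
Corollary~\ref{cor:split}, and we make no claims about running times.

The link to commutative algebra is classical (see for instance~\cite{BBDM}). Let $Q$ be the
free abelian group on $x_1,\dots,x_n$, written multiplicatively. The group
$\Gamma=\Aut(Q)=\GL_n(\ZZ)$ acts on the Laurent polynomial ring $\ZZ[Q]$. For ideals $I,J$,
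we call
$$
\Tr(I,J)=\{\alpha\in\Gamma \mid \alpha(I)=J\}
$$
their \textit{transporter}, and we call them \textit{monomially equivalent} if it is
non-empty. Two-generator metabelian groups with abelianization $\ZZ^2$ are classified by the
ideals of $\ZZ[x_1^{\pm1},x_2^{\pm1}]$ up to monomial equivalence, and every ideal occurs.
We solve this equivalence problem for all~$n$.

\begin{theorem}\label{thm:ideals}
There is an algorithm which, given $n$ and generators of two ideals of
$\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$, decides whether they are monomially equivalent and, if
so, finds an equivalence.
\end{theorem}

The closest earlier results concern prime ideals. Building on work of Bergman~\cite{Ber},
Roseblade~\cite[Theorem~D]{Ros} showed that a faithful prime ideal of a Laurent polynomial
ring over a field is generated by its intersection with the group algebra of a subgroup on
which its stabilizer has finite orbits. The underlying polyhedral geometry was developed by
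Bieri and Groves~\cite{BG}, and the stratification by initial ideals was studied by
Cartwright~\cite{Car}. For Theorem~\ref{thm:ideals} we have to control nilpotent elements as
well. The following variant of an example in~\cite{JKK} shows that the size of an
equivalence cannot be bounded in terms of the radicals and the degrees of the generators.

\begin{example}
For $m\ge0$, let $J_m=\langle (x-1)^2,\ y-1-m(x-1)\rangle\subseteq\ZZ[x^{\pm1},y^{\pm1}]$.
The substitution $x\mapsto x$, $y\mapsto x^{-m}y$ carries $J_0$ to~$J_m$. Since
$x^iy^j-1\in J_m$ holds exactly when $i+mj=0$, every element of $\Tr(J_0,J_m)$ sends $y$ to
$(x^{-m}y)^{\pm1}$.
\end{example}

Our algorithm is built up in stages. Section~\ref{sec:arith} introduces the sets by which
transporters are described. It combines the algorithms of Grunewald and Segal~\cite{GS} for
arithmetic groups with the computation of exponent lattices. Arithmetic groups alone do not
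suffice, because the stabilizer of a primary ideal need not be arithmetic (see
Example~\ref{ex:nonarith}).

Section~\ref{sec:initial} contains the main new argument. A primary ideal determines
subgroups $\Lambda\subseteq C\subseteq Q$. We show that its initial ideal can be proper
and constant along an affine line only if the ideal is homogeneous in the direction of that
line (see Proposition~\ref{prop:line}). This leaves finitely many possibilities for the map
which an equivalence induces on $C/\Lambda$, and we can list them (see
Algorithm~\ref{alg:candidates}).

In Section~\ref{sec:primary} we determine the remaining part of an equivalence between
primary ideals, first in positive characteristic and then in characteristic zero.
Section~\ref{sec:ideals} treats arbitrary ideals and proves Theorem~\ref{thm:ideals}.
In Section~\ref{sec:groups} we deduce Theorem~\ref{thm:groups}. Groups whose
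abelianization is not $\ZZ^2$ require an additional computation of units (see
Algorithm~\ref{alg:units}).

Throughout, the elements of $Q$ are called \textit{terms}, and a \textit{monomial} is a
non-zero scalar multiple of a term. We freely use Gr\"obner bases over $\ZZ$ and over the
field $\Qb$ of algebraic numbers to compare ideals, to solve linear systems over finitely
generated rings, and to compute primary decompositions (see~\cite{AL,GTZ}).

\section{Transporters in Arithmetic Groups}\label{sec:arith}

We start by recalling the two algorithms for arithmetic groups which we need.

\begin{definition}
A subgroup $H\subseteq\GL_n(\ZZ)$ is \textbf{explicit} if we are given equations over $\QQ$
for an algebraic group $\mathbf H\subseteq\GL_n$ such that $H$ has finite index in
$\mathbf H\cap\GL_n(\ZZ)$, an upper bound for this index, and a membership test for~$H$.
\end{definition}

Intersections and direct products of explicit groups are explicit.

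\begin{theorem}[{\cite[Algorithms A and B]{GS}}]\label{thm:GS}
Let $H$ be explicit.
\begin{enumerate}
\item[(a)] A finite generating set of $H$ can be computed.
\item[(b)] Given a rational representation $\mathbf H\to\GL_m$ defined over $\QQ$ and vectors
$v,v'\in\QQ^m$, one can decide whether $hv=v'$ for some $h\in H$, and find such an~$h$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:subspace}
In the setting of (b), assume that $H$ preserves $\ZZ^m$. Let $F$ be a number field, and
let $X,X'$ be subspaces of~$F^m$. Then $\{h\in H\mid hX=X'\}$ is empty or a left coset of an
explicit group, and it can be computed.
\end{corollary}

\begin{proof}
A basis of $F$ over $\QQ$ identifies $F^m$ with a direct sum of copies of~$\QQ^m$, so we may
assume $F=\QQ$. We may also assume $\dim X=\dim X'=r$. Let $v,v'$ be primitive integer
vectors spanning $\bigwedge^rX$ and $\bigwedge^rX'$. Then $hX=X'$ is equivalent to
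$hv=\pm v'$, and Theorem~\ref{thm:GS} applies. The stabilizer of $X$ in $H$ is the
intersection of $H$ with an algebraic subgroup of~$\mathbf H$, and hence explicit.
\end{proof}

The \textit{exponent lattice} of $c_1,\dots,c_r\in\Qb^\times$ consists of all
$e\in\ZZ^r$ with $c_1^{e_1}\cdots c_r^{e_r}=1$. A basis of it can be computed (see~\cite{Ge}
or \cite[Section~2]{KW}). This lets us work with the following larger class of sets.

\begin{definition}
A subset of $\Gamma$ is \textbf{elementary} if it is given in the form
$\alpha\cdot\ker\psi$, where $\alpha\in\Gamma$ and $\psi:H\to(\Qb^\times)^s$ is a computable
homomorphism on an explicit group~$H$. We allow $s=0$. To \textbf{compute} a subset of
$\Gamma$ means to write it as a finite, possibly empty, union of elementary sets.
\end{definition}

Once a set has been computed, we know whether it is empty, and otherwise we know an element
of it.

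\begin{proposition}\label{prop:elementary}
\begin{enumerate}
\item[(a)] For $\psi$ as above and $c\in(\Qb^\times)^s$, the set $\psi^{-1}(c)$ can be
computed.
\item[(b)] The intersection of two elementary sets can be computed.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $h_1,\dots,h_r$ generate~$H$. Intersecting $s$ exponent lattices, we obtain all
multiplicative relations among $\psi(h_1),\dots,\psi(h_r),c$. The fibre is non-empty if and
only if some relation has the form $(e_1,\dots,e_r,-1)$. In that case it equals
$h_1^{e_1}\cdots h_r^{e_r}\ker\psi$.

For (b), let the sets be $\alpha_i\ker\psi_i$ with $\psi_i$ defined on~$H_i$. The group
$H_1\times H_2$ acts on $n\times n$ matrices by $Z\mapsto h_1Zh_2^{-1}$. So we can decide
whether $h_1h_2^{-1}=\alpha_1^{-1}\alpha_2$ has a solution. If not, the intersection is
empty. Otherwise put $\gamma=\alpha_1h_1=\alpha_2h_2$. The intersection consists of all
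$\gamma\beta$ with $\beta\in H_1\cap H_2$ and $\psi_i(\beta)=\psi_i(h_i)^{-1}$ for $i=1,2$.
Now apply~(a).
\end{proof}

\section{Initial Ideals of Primary Ideals}\label{sec:initial}

Let $k$ be $\ZZ$ or $\Qb$, let $P=k[Q]$, and let $W=\Hom(Q,\RR)$. The aim of this section
is to attach to a primary ideal a finite set of linear forms which every equivalence has to
respect.

\subsection*{Initial Ideals and Homogeneity Spaces}

Every $w\in W$ defines a grading of~$P$. For $f\ne0$, let $\ord_w(f)$ be the least degree
occurring in~$f$, and let $\ini_w(f)$ be the component of that degree. For an ideal $I$, let
$\ini_w(I)$ be the ideal generated by the initial forms of its non-zero elements. Every
non-zero $w$-homogeneous element of $\ini_w(I)$ is the initial form of an element of~$I$.

\begin{definition}
The \textbf{homogeneity space} $h(I)$ is the set of all $w\in W$ for which $I$ is
$w$-homogeneous, or equivalently $\ini_w(I)=I$. We put
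$$
C(I)=\{q\in Q\mid w(q)=0\text{ for all }w\in h(I)\}.
$$
\end{definition}

If $I$ is homogeneous for $w_1,\dots,w_r$, then it is graded by $Q/\bigcap_i\ker w_i$. Hence
$h(I)$ is the rational subspace $C(I)^\perp$, and $I$ is generated by $I\cap k[C(I)]$. Note
also that $h(\ini_w(I))$ contains $h(I)$ and~$w$.

Over a field, the next result is the standard theory of the Gr\"obner fan~\cite{MR}. We
include the argument because we need it over $\ZZ$ as well.

\begin{proposition}\label{prop:universal}
One can compute a finite set $\mathcal G\subseteq I$ whose $w$-initial forms generate
$\ini_w(I)$ for every $w\in W$.
\end{proposition}

\begin{proof}
Let $I^*\subseteq k[x_0,\dots,x_n]$ be the homogenization of $I\cap k[x_1,\dots,x_n]$, and
let $\mathcal G^*$ be a homogeneous Gr\"obner basis of $I^*$ for a term ordering~$\sigma$.
Let $L$ be the ideal generated by its leading monomials. We claim that $\mathcal G^*$ is a
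Gr\"obner basis for every term ordering $\tau$ which selects the same leading monomials.
Otherwise some $f\in I^*$ has its $\tau$-leading monomial outside~$L$. Reducing $f$ with
respect to~$\tau$, we obtain a non-zero element of $I^*$ without any monomial in~$L$. This
contradicts the Gr\"obner basis property for~$\sigma$.

Since the space of term orderings is compact~\cite{Sik}, it follows that some finite
homogeneous set is a Gr\"obner basis for all orderings. We find one by enumeration: a given
set admits finitely many choices of leading monomials, linear programming finds a weight
ordering for each realizable choice, and Buchberger's criterion tests it.

Let $\mathcal G$ be the dehomogenization of this set. Given $w$, put $w(x_0)=0$ and order
terms by degree, then by $-w$, then lexicographically. In a standard representation of a
homogeneous $f\in I^*$, every summand has $w$-order at least $\ord_w(f)$. Taking the
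components of $w$-degree $\ord_w(f)$ proves the assertion.
\end{proof}

The hyperplanes $w(t)=w(t')$, where $t\ne t'$ are terms of the same element of~$\mathcal G$,
cut $W$ into finitely many relatively open rational cones, which we call \textit{cells}. The
ideal $\ini_w(I)$ is constant on each cell. Thus we can list all initial ideals of $I$ and
compute $h(I)$. Moreover, for $w,u\in W$ we have
\begin{equation}\label{eq:local}
\ini_{w+\varepsilon u}(I)=\ini_u(\ini_w(I))\qquad\text{for all small }\varepsilon>0.
\end{equation}
Indeed, the corresponding formula holds for each polynomial. Apply it to $\mathcal G$, and to
finitely many $f\in I$ for which the $\ini_u(\ini_w(f))$ generate the right-hand side.

\subsection*{The Rays of a Primary Ideal}

From now on, a primary ideal $\fq\subseteq P$ is called \textit{admissible} if $k=\Qb$, or if
$k=\ZZ$ and its radical contains a prime number~$p$. Fix such an ideal, and let $\fp$ be its
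radical. The fraction field $K$ of $P/\fp$ contains $\kappa=\Qb$ or $\kappa=\mathbb F_p$,
respectively. Let
$$
\Lambda=\{q\in Q\mid\text{the image of $q$ in $K$ is algebraic over }\kappa\}.
$$
The group $Q/\Lambda$ is torsion-free. For $k=\ZZ$, every $q\in\Lambda$ satisfies
$q^m-1\in\fp$ for some $m\ge1$. For $k=\Qb$, there is a character
$\rho:\Lambda\to\Qb^\times$ with $q-\rho(q)\in\fp$. In the terminology of~\cite{KW}, these
are the unit lattice modulo $\fp$ and its associated character.

Let $\mathcal T=\{w\in W\mid\ini_w(\fq)\ne P\}$. We have $w\notin\mathcal T$ if and only if
$\fq$ contains an element with $w$-initial form~$1$. Taking powers shows that we may replace
$\fq$ by $\fp$ in this condition. The following link between $\mathcal T$ and $\Lambda$ is
well known (compare \cite{BG,JKK}).

\begin{lemma}\label{lem:span}
The linear span of $\mathcal T$ is $\Lambda^\perp$.
\end{lemma}

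\begin{proof}
If $q\in\Lambda$, then $\fp$ contains $q^m-c$ with $m\ge1$ and $c\in k^\times$. Hence
$w(q)=0$ for all $w\in\mathcal T$. If $q\notin\Lambda$, extend the $q$-adic valuation of
$\kappa(q)$ to a real valuation of~$K$, and let $w\in W$ be the induced map. An element with
$w$-initial form $1$ has valuation zero, so it does not lie in~$\fp$. Thus $w\in\mathcal T$
and $w(q)\ne0$. As $\mathcal T$ is a union of cells, its span is rational, and the lemma
follows.
\end{proof}

In particular, $\Lambda$ is computable, and $\rho$ is obtained from normal forms
modulo~$\fp$. Since $h(\fq)\subseteq\mathcal T$, we have $\Lambda\subseteq C(\fq)$. The next
lemma is the place where it matters that $\fq$ is primary.

\begin{lemma}\label{lem:order}
Let $w\in\mathcal T$ and $g\in P\setminus\fq$. Then some $g'\in g+\fq$ satisfies
$\ini_w(g')\notin\ini_w(\fq)$. For every such $g'$, the number $\ord_w(g')$ equals
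$$
\varphi_g(w)=\sup\{\ord_w(g'')\mid g''\in g+\fq\}.
$$
\end{lemma}

\begin{proof}
If $g''\in g+\fq$ has larger order than $g'$, then
$\ini_w(g')=\ini_w(g'-g'')\in\ini_w(\fq)$. This proves the second assertion.

Suppose that the first one fails. Then $w\ne0$. Take $\mathcal G\subseteq\fq$ as in
Proposition~\ref{prop:universal}. Starting from $g_0=g$, write
$\ini_w(g_j)=\sum_{f\in\mathcal G}a_f\ini_w(f)$ with $w$-homogeneous summands of degree
$\ord_w(g_j)$, and put $g_{j+1}=g_j-\sum a_ff$. The orders $\ord_w(g_j)$ increase strictly.
Let $D$ be the finite set of quotients $t/t'$, where $t$ is a term of $f-\ini_w(f)$ and $t'$
is a term of $\ini_w(f)$ for some $f\in\mathcal G$. Then $w$ is positive on~$D$. By
induction, every term of $g_j$ has the same $w$-degree as a product $t\,d_1\cdots d_r$ of a
term $t$ of $g$ and elements $d_i\in D$. Only finitely many such degrees lie below any bound,
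so $\ord_w(g_j)\to\infty$. Hence the least number $r$ which occurs for a term of $g_j$
also tends to infinity.

Choose a rational $w'\ne0$ close to $w$ in the rational subspace $(\ker w)^\perp$. It lies in
the cell of~$w$, so $w'\in\mathcal T$ and $w'$ is positive on~$D$. Terms of equal $w$-degree
have equal $w'$-degree. Consequently $\ord_{w'}(g_j)\to\infty$.

The terms of non-negative $w'$-degree span a Noetherian ring $B=k[\ker w'][y]$, where $y$ is a
term of least positive degree. After multiplying by a term, we may assume $g\in B$. The class
of $g$ in $B/(\fq\cap B)$ is then divisible by every power of~$y$. By Krull's intersection
theorem, $(1-yb)g\in\fq$ for some $b\in B$. Since $w'\in\mathcal T$, we have
$1-yb\notin\fp$. Hence $g\in\fq$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:line}
Let $w,u\in W$. Suppose that $\ini_{w+tu}(\fq)$ is the same proper ideal $\fa$ for all
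$t\in\RR$. Then $u\in h(\fq)$.
\end{proposition}

\begin{proof}
The ideal $\fa$ is homogeneous for $w$ and $w+u$, hence for~$u$. Let $g\notin\fq$, and let
$w_0$ be a point of the line $w+\RR u$. Choose $g'$ as in Lemma~\ref{lem:order} for~$w_0$.
Each $u$-homogeneous component of $\ini_{w_0}(g')$ which lies in $\fa$ is the $w_0$-initial
form of an element of~$\fq$. After subtracting these elements, no non-zero component lies
in~$\fa$. We call such a representative \textit{reduced} at~$w_0$. Let $E\ne\emptyset$ be the
set of $u$-degrees of the components.

For small $\varepsilon\ne0$ of either sign, $\ini_{w_0+\varepsilon u}(g')$ is one of these
components, so it lies outside $\fa=\ini_{w_0+\varepsilon u}(\fq)$. Lemma~\ref{lem:order}
gives
\begin{equation}\label{eq:concave}
\varphi_g(w_0+\varepsilon u)=\varphi_g(w_0)+\min_{j\in E}\varepsilon j.
\end{equation}
Thus $t\mapsto\varphi_g(w+tu)$ is locally concave on $\RR$, and therefore concave.

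Assume now that $g$ is $u$-homogeneous of degree~$e$. The concave function
$\varphi_g(w+tu)-te$ is bounded below by $\ord_w(g)$, so it is constant.
By~\eqref{eq:concave}, we get $E=\{e\}$. In other words, the initial form of a reduced
representative of $g$ is again $u$-homogeneous of degree~$e$.

Finally, let $f\in\fq$, and suppose that some of its $u$-homogeneous components $f_e$ lie
outside~$\fq$. Replace these by representatives $f'_e$ which are reduced at~$w$, and omit the
others. Their sum $f'$ lies in~$\fq$. The forms $\ini_w(f'_e)$ have distinct $u$-degrees and
cannot cancel, so some of them are $u$-homogeneous components of $\ini_w(f')\in\fa$. These
lie in~$\fa$, a contradiction. Hence $\fq$ is $u$-homogeneous.
\end{proof}

\begin{definition}
A \textbf{ray} of $\fq$ is a space $h(\ini_w(\fq))$ with $w\in\mathcal T$ whose dimension is
$\dim h(\fq)+1$.
\end{definition}

There are finitely many rays, and they can be computed.

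\begin{proposition}\label{prop:rays}
The sum $V$ of $h(\fq)$ and all rays of $\fq$ is $\Lambda^\perp$.
\end{proposition}

\begin{proof}
For $w\in\mathcal T$, put $U_w=h(\ini_w(\fq))$. If $u\in U_w$, then $w+tu\in\mathcal T$ for
small~$t$ by~\eqref{eq:local}. Hence $V\subseteq\Lambda^\perp$ by Lemma~\ref{lem:span}. It
remains to show $w\in V$ for all $w\in\mathcal T$. We use induction on $\dim U_w$. As
$w\in U_w$, there is nothing to prove if $\dim U_w\le\dim h(\fq)+1$.

Otherwise let $\fa=\ini_w(\fq)$. We claim that for every $u\in U_w\setminus h(\fq)$ there is
$t_0\ne0$ with $w+t_0u\in V$. The set of all $t$ with $\ini_{w+tu}(\fq)=\fa$ is open
by~\eqref{eq:local}, and it is not all of $\RR$ by Proposition~\ref{prop:line}. Let $t_0$ be a
point of its complement nearest to~$0$, and put $\fb=\ini_{w+t_0u}(\fq)$.
By~\eqref{eq:local}, we have $\fa=\ini_{\pm u}(\fb)$ for a suitable sign. So $\fb$ is proper
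and $h(\fb)\subseteq h(\fa)$. Since $\fb\ne\fa$, we have $u\notin h(\fb)$. The induction
hypothesis now proves the claim.

Apply the claim to some $u\in U_w\setminus(h(\fq)+\RR w)$. We obtain a vector $u'=w+t_0u$ in
$(U_w\cap V)\setminus h(\fq)$. Applying the claim to $u'$ gives $w+t_1u'\in V$ for
some~$t_1$. Therefore $w\in V$.
\end{proof}

Put $C=C(\fq)$. By restriction to~$C$, each ray defines a rational line in
$\Hom(C/\Lambda,\RR)$. Let $\mathcal R\subseteq\Hom(C/\Lambda,\ZZ)$ be the finite set of
primitive vectors on these lines. By Proposition~\ref{prop:rays}, it spans
$\Hom(C/\Lambda,\RR)$. We also define the explicit group
$$
H(\fq)=\{\beta\in\Gamma\mid\beta(\Lambda)=\Lambda,\ \beta(C)=C,\
\beta\text{ induces the identity on }C/\Lambda\}.
$$

\begin{algorithm}{\bf (Listing Candidate Cosets)}\label{alg:candidates}\\
Given admissible primary ideals $\fq,\fq'\subseteq P$, the steps below return a finite set
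$A\subseteq\Gamma$ with $\Tr(\fq,\fq')\subseteq\bigcup_{\alpha\in A}\alpha H(\fq)$. For
$\alpha\in A$, the ideals $\fq$ and $\alpha^{-1}(\fq')$ have the same groups $\Lambda$
and~$C$.
\begin{enumerate}
\item[(1)] Compute $\Lambda,C,\mathcal R$ for $\fq$ and $\Lambda',C',\mathcal R'$
for~$\fq'$. If the ranks of $\Lambda,\Lambda'$ or those of $C,C'$ differ, return
$\emptyset$.
\item[(2)] List the isomorphisms $C/\Lambda\to C'/\Lambda'$ whose duals map $\mathcal R'$
onto~$\mathcal R$.
\item[(3)] Lift each of them to some $\alpha\in\Gamma$ with $\alpha(\Lambda)=\Lambda'$ and
$\alpha(C)=C'$. Return these lifts.
\end{enumerate}
\end{algorithm}

\begin{proof}
An isomorphism in Step~(2) is determined by the bijection $\mathcal R'\to\mathcal R$ which it
induces, so the list is finite and computable. The lifts exist because the quotients in both
flags $\Lambda\subseteq C\subseteq Q$ and $\Lambda'\subseteq C'\subseteq Q$ are free. None of
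the objects in Step~(1) depends on a basis of~$Q$. Hence every $\gamma\in\Tr(\fq,\fq')$ maps
the first flag to the second and induces an isomorphism on the list. If $\alpha$ is its lift,
then $\alpha^{-1}\gamma\in H(\fq)$.
\end{proof}

\section{Computing Transporters of Primary Ideals}\label{sec:primary}

With the notation of Algorithm~\ref{alg:candidates}, we have
\begin{equation}\label{eq:union}
\Tr(\fq,\fq')=\bigcup_{\alpha\in A}\alpha\cdot\bigl(H(\fq)\cap\Tr(\fq,\alpha^{-1}(\fq'))\bigr).
\end{equation}
In this section we may therefore assume that $\fq$ and $\fq'$ have the same groups $\Lambda$
and~$C$. Our task is to compute $H\cap\Tr(\fq,\fq')$ for $H=H(\fq)$. Recall that both ideals
are generated by their intersections with $k[C]$.

\begin{algorithm}{\bf (Transporters in Positive Characteristic)}\label{alg:charp}\\
For $k=\ZZ$, the steps below compute $H\cap\Tr(\fq,\fq')$.
\begin{enumerate}
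\item[(1)] Find $m\ge1$ such that $\lambda^m-1\in\fq$ for all $\lambda$ in a basis
of~$\Lambda$.
\item[(2)] Let $H_m$ be the kernel of $H\to\GL_n(\ZZ/m\ZZ)$. Using generators of~$H$, list
representatives $\beta$ of $H/H_m$.
\item[(3)] Return the union of the cosets $\beta H_m$ with $\beta(\fq)=\fq'$.
\end{enumerate}
\end{algorithm}

\begin{proof}
Modulo $\fq$, a power of $\lambda$ has the form $1+\nu$ with $\nu$ nilpotent. As $p$ is
nilpotent too, $1+\nu$ has $p$-power order. So the search in Step~(1) ends. For
$\beta\in H_m$ and $c\in C$, we have $\beta(c)c^{-1}\in\Lambda\cap Q^m=\Lambda^m$. Hence
$H_m$ acts trivially on $\ZZ[C]/\langle\lambda^m-1\mid\lambda\in\Lambda\rangle$ and
stabilizes~$\fq$. It thus suffices to test one element of each coset.
\end{proof}

Now let $k=\Qb$, and let $\rho,\rho'$ be the characters of $\Lambda$ belonging to
$\fq,\fq'$. Every $\beta\in H\cap\Tr(\fq,\fq')$ satisfies $\rho'\circ\beta=\rho$. We put
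$H_1=\{\beta\in H\mid\rho\circ\beta=\rho\}$.

\begin{lemma}\label{lem:character}
The group $H_1$ is explicit. One can decide whether some $\beta_1\in H$ satisfies
$\rho'\circ\beta_1=\rho$, and find it.
\end{lemma}

\begin{proof}
Let $E\subseteq\Qb^\times$ be generated by the values of $\rho$ and~$\rho'$. An exponent
lattice yields an isomorphism $E\cong\ZZ^r\times E_0$ with $E_0$ finite. Then
$\Hom(\Lambda,E)\cong\Hom(\Lambda,\ZZ)^r\times\Hom(\Lambda,E_0)$ as $H$-modules. On the first
factor, Theorem~\ref{thm:GS} solves the orbit problem, and stabilizers are explicit. The
second factor is finite, so the orbits of such a stabilizer on it can be enumerated from
generators. Its size also bounds the index of $H_1$ in the corresponding stabilizer.
\end{proof}

Modulo $\fq$, a term $\lambda\in\Lambda$ is the product of the scalar $\rho(\lambda)$ and a
unipotent element, and the logarithm linearizes the second factor. This splitting is used in
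\cite[Section~8]{LS} and \cite[Section~3]{KW} to compute exponent lattices. We apply it to
the action of~$H_1$. Choose a decomposition $C=\Lambda\times D$, let
$\fm=\langle\lambda-\rho(\lambda)\mid\lambda\in\Lambda\rangle\subseteq k[C]$, and let
$N\ge1$. Then
$$
k[C]/\fm^N=\bigoplus_{d\in D}V_d,
$$
where $V_d$ is the finite-dimensional image of $d\,k[\Lambda]$.

\begin{lemma}\label{lem:action}
For $d\in D$ and $\beta\in H_1$, put $\chi_d(\beta)=\rho(\beta(d)d^{-1})$. This expression is
multiplicative in $d$ and in~$\beta$. In a computable basis of~$V_d$, the element $\beta$ acts
as $\chi_d(\beta)\pi_d(\beta)$, where $\pi_d$ is the restriction of a rational representation
defined over~$\QQ$ and all matrices $\pi_d(\beta)$ are integral.
\end{lemma}

\begin{proof}
Multiplicativity follows from $\rho\circ\beta=\rho$. Write
$\tilde\lambda=\lambda/\rho(\lambda)$ and $\tau=\beta(d)d^{-1}\in\Lambda$. Then
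$$
\beta(d\tilde\lambda)=\chi_d(\beta)\cdot d\,\tilde\tau\,\widetilde{\beta(\lambda)}.
$$
Let $\Delta$ be the augmentation ideal of $\ZZ[\Lambda]$. The group
$L=\ZZ[\Lambda]/\Delta^N$ is free abelian of finite rank, and $\lambda\mapsto d\tilde\lambda$
identifies $k\otimes L$ with~$V_d$. So we can take for $\pi_d(\beta)$ the automorphism
$\lambda\mapsto\tau\beta(\lambda)$ of~$L$.

Write $\Lambda\otimes\QQ$ additively. The map $\lambda\mapsto\exp(\lambda)$ identifies
$\QQ\otimes L$ with the symmetric algebra of $\Lambda\otimes\QQ$ modulo its elements of degree
at least~$N$. There $\pi_d(\beta)$ becomes $s\mapsto\exp(\beta d-d)\,\beta(s)$. This formula
defines a rational representation of the algebraic group underlying~$H$.
\end{proof}

\begin{algorithm}{\bf (Transporters in Characteristic Zero)}\label{alg:char0}\\
For $k=\Qb$, the steps below compute $H\cap\Tr(\fq,\fq')$. Whenever a requested element does
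not exist or a check fails, return~$\emptyset$.
\begin{enumerate}
\item[(1)] Find $\beta_1$ as in Lemma~\ref{lem:character}, and replace $\fq'$ by
$\beta_1^{-1}(\fq')$.
\item[(2)] Find $N$ with $\fm^N\subseteq\fq\cap\fq'$. Choose a finite sum $V$ of spaces $V_d$
which contains generators of the images of $\fq\cap k[C]$ and $\fq'\cap k[C]$ in
$k[C]/\fm^N$. Compute the intersections $X,X'$ of these images with~$V$, and check that they
have the same dimension~$r$.
\item[(3)] Let $v,v'$ span $\bigwedge^rX$ and $\bigwedge^rX'$. Write $v=\sum v_d$ and
$v'=\sum v'_d$ according to the $D$-grading of $\bigwedge^rV$. Check that the set
$S=\{d\mid v_d\ne0\}$ equals $\{d\mid v'_d\ne0\}$.
\item[(4)] Find $\beta_2\in H_1$ which maps $kv_d$ to $kv'_d$ for all $d\in S$, and compute
the common stabilizer $H_2\subseteq H_1$ of the lines~$kv_d$.
\item[(5)] Define $c_d\in k^\times$ and $\psi_d:H_2\to k^\times$ by
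$\beta_2^{-1}(v'_d)=c_dv_d$ and $\beta(v_d)=\psi_d(\beta)v_d$. Fix $d_0\in S$ and return
$$
\beta_1\beta_2\cdot\{\beta\in H_2\mid
\psi_d(\beta)/\psi_{d_0}(\beta)=c_d/c_{d_0}\text{ for all }d\in S\}.
$$
\end{enumerate}
\end{algorithm}

\begin{proof}
After Step~(1) we have $\rho'=\rho$. So $\fm$ lies in the radicals of both ideals, the number
$N$ exists, and only elements $\beta\in H_1$ have to be considered. They preserve $\fm^N$
and~$V$. Since $X$ and $X'$ generate the two ideals modulo $\fm^N$, we have $\beta(\fq)=\fq'$
if and only if $\beta(X)=X'$. This holds if and only if there is $s\in k^\times$ with
\begin{equation}\label{eq:pluecker}
\beta(v_d)=s\,v'_d\qquad\text{for all }d\in D.
\end{equation}
In particular, the checks in Steps (2) to (4) test necessary conditions.

By Lemma~\ref{lem:action}, the element $\beta$ acts on the component of degree $d$ of
$\bigwedge^rV$ as $\chi_d(\beta)$ times a rational representation with integral matrices. The
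scalar has no effect on lines, and all $v_d,v'_d$ are defined over one number field. Hence
Step~(4) is carried out by applying Corollary~\ref{cor:subspace} once for each $d\in S$, and
$H_2$ is explicit. Finally, for $\beta\in H_2$, the element $\beta_2\beta$
satisfies~\eqref{eq:pluecker} exactly when $\psi_d(\beta)/c_d$ is independent of $d\in S$. The
set of these $\beta$ is computed by Proposition~\ref{prop:elementary}.
\end{proof}

The next example shows that Step~(5) cannot be absorbed into the arithmetic part of the
computation.

\begin{example}\label{ex:nonarith}
Let $Q$ have the basis $a,b,x,z$. Let
$M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the group generated by
$a$ and~$b$. Its eigenvalues are $\eta^{\pm1}$ with $\eta=(3+\sqrt5)/2$. Choose linear
combinations $e_+,e_-$ of $a-1$ and $b-1$ which are corresponding eigenvectors modulo
$\langle a-1,b-1\rangle^2$, and consider the primary ideal
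$$
\fq=\langle x-\eta^2,\ e_+-ze_-\rangle+\langle a-1,b-1\rangle^2\subseteq\Qb[Q].
$$
Let $\alpha_{i,j}$ act by $M^i$ on $a,b$, fix $x$, and send $z$ to~$zx^j$. Modulo $\fq$, it
maps $e_+-ze_-$ to $(\eta^i-\eta^{2j-i})ze_-$. Thus it stabilizes $\fq$ if and only if $i=j$.
An algebraic group which contains $\alpha_{1,1}$ also contains its semisimple part
$\alpha_{1,0}$, and no non-trivial power of the latter stabilizes~$\fq$. So the stabilizer of
$\fq$ does not have finite index in the integer points of any algebraic subgroup of~$\GL_4$.
\end{example}

\section{Deciding Monomial Equivalence}\label{sec:ideals}

Embedded primary components are not unique, so an equivalence need not respect a chosen
primary decomposition. We use canonical components instead. For an associated prime $\fp$ of an
ideal $I\subseteq P$ and for $N\ge1$, let
$$
I(\fp,N)=(I+\fp^N)P_\fp\cap P.
$$
This is the isolated primary component of $I+\fp^N$, and hence computable.

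\begin{algorithm}{\bf (Computing the Transporter of Two Ideals)}\label{alg:ideals}\\
Given ideals $I,J\subseteq\ZZ[Q]$, the steps below compute $\Tr(I,J)$.
\begin{enumerate}
\item[(1)] Let $\bar I,\bar J$ be the extensions of $I,J$ to $\Qb[Q]$. Compute irredundant
primary decompositions of $I,J,\bar I,\bar J$. Find $N$ such that each component contains the
$N$-th power of its radical.
\item[(2)] Let $\mathcal Q(I)$ consist of the ideals $\bar I(\fp,N)$ for all associated primes
of~$\bar I$, and the ideals $I(\fp,N)$ for all associated primes of $I$ which contain a prime
number. Define $\mathcal Q(J)$ likewise.
\item[(3)] For each bijection $\sigma:\mathcal Q(I)\to\mathcal Q(J)$ which preserves the
coefficient rings, compute $\bigcap_{\fq\in\mathcal Q(I)}\Tr(\fq,\sigma(\fq))$, where an empty
intersection means~$\Gamma$. Return the union of these sets.
\end{enumerate}
\end{algorithm}

\begin{proof}
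All ideals in Step~(2) are admissible. Their transporters are computed by
formula~\eqref{eq:union} and Algorithms \ref{alg:charp} and~\ref{alg:char0}, and they are
intersected by Proposition~\ref{prop:elementary}.

By the choice of~$N$, the ideal $I(\fp,N)$ lies between $I$ and its chosen $\fp$-primary
component, and the same holds for~$\bar I$. Moreover, $\bar I\cap\ZZ[Q]$ is the intersection of
those components of $I$ whose radical contains no prime number. Hence $I$ is the intersection
of $\ZZ[Q]$ with all members of $\mathcal Q(I)$, and similarly for~$J$. So every
$\alpha\in\Gamma$ which maps $\mathcal Q(I)$ onto $\mathcal Q(J)$ lies in $\Tr(I,J)$. The
converse holds because the two sets depend only on the ideals and on the common number~$N$.
\end{proof}

This proves Theorem~\ref{thm:ideals}.

\section{Deciding Isomorphism of Groups}\label{sec:groups}

Let $\Phi$ be the free metabelian group on $a,b$, and let $Q=\Phi/\Phi'$ with basis $x,y$.
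Under conjugation, $\Phi'$ is a free $\ZZ[Q]$-module of rank one, generated by $c=[a,b]$.
Indeed, it is the first homology group of the square grid, which has the unit squares as a
basis. We write this module additively.

Let $G$ be the quotient of $\Phi$ by the normal closure $Z$ of $r_1,\dots,r_s$. Then
$Z\cap\Phi'=Ic$ for an ideal $I\subseteq\ZZ[Q]$, and $G'\cong\ZZ[Q]/I$.

\begin{lemma}\label{lem:annihilator}
The ideal $I$ can be computed. A word representing an element of $G'$ can be rewritten as a
multiple of~$c$.
\end{lemma}

\begin{proof}
After Nielsen transformations of the relators, we may assume that $r_1,\dots,r_j$ have
independent images in $Q$ and that $r_{j+1},\dots,r_s\in\Phi'$. Let $Z_0\subseteq Z\cap\Phi'$
be the submodule generated by $r_{j+1},\dots,r_s$ and all commutators $[a,r_i]$, $[b,r_i]$. In
$\Phi/Z_0$, the elements $r_1,\dots,r_j$ are central, and the subgroup which they generate
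embeds into~$Q$. Thus $Z\cap\Phi'=Z_0$. A word representing an element of $G'$ is moved into
$\Phi'$ by multiplying it with suitable powers of $r_1,\dots,r_j$.
\end{proof}

\subsection*{Abelianizations of Rank Two}

If $G/G'\cong\ZZ^2$, then $Z\subseteq\Phi'$, so that $G$ equals $G_I=\Phi/Ic$.

\begin{proposition}\label{prop:ranktwo}
The groups $G_I$ and $G_J$ are isomorphic if and only if $I$ and $J$ are monomially
equivalent.
\end{proposition}

\begin{proof}
An isomorphism induces some $\alpha\in\Aut(Q)$ and an $\alpha$-semilinear bijection of the
derived subgroups. Their annihilators are $I$ and~$J$, so $\alpha(I)=J$. Conversely, every
$\alpha\in\GL_2(\ZZ)$ lifts to an automorphism of~$\Phi$. This maps $c$ to a generator of
$\Phi'$, that is, to $uc$ with a unit~$u$. Hence it maps $Ic$ onto $\alpha(I)c$.
\end{proof}

\begin{example}
Let $I=\langle x-2,y-3\rangle$, $J=\langle x-6,y-12\rangle$ and $J'=\langle x-4,y-3\rangle$.
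All three quotient rings are $\ZZ[1/6]$. The map $x\mapsto x^{-1}y$, $y\mapsto x^2y^{-1}$
carries $I$ to~$J$, so $G_I\cong G_J$. The images of $Q$ in $\ZZ[1/6]^\times$ defined by $I$
and $J'$ differ, so $G_I\not\cong G_{J'}$.
\end{example}

The same reasoning applies to a class of groups with arbitrarily many generators.

\begin{corollary}\label{cor:split}
Isomorphism is decidable for the groups $(\ZZ[\ZZ^n]/I)\rtimes\ZZ^n$, where $n$ is arbitrary
and $I$ is comaximal with the augmentation ideal.
\end{corollary}

\begin{proof}
By comaximality, the derived subgroup is $\ZZ[\ZZ^n]/I$ and the abelianization is~$\ZZ^n$.
Comparing annihilators shows that isomorphic groups have the same $n$ and monomially equivalent
ideals. The converse is clear, and Theorem~\ref{thm:ideals} applies.
\end{proof}

\subsection*{Abelianizations of Smaller Rank}

If $A=G/G'$ has torsion-free rank at most one, then $\Aut(A)$ is finite. However, the group is
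no longer determined by the annihilator of~$G'$, and we need the units of the ring by which
$\ZZ[A]$ acts on~$G'$. This ring is a quotient of $\ZZ[T][t^{\pm1}]$, where $T$ is the torsion
subgroup of~$A$.

\begin{algorithm}{\bf (Computing Units)}\label{alg:units}\\
Let $T$ be a finite abelian group, and let $R$ be a non-zero quotient of $\ZZ[T][t^{\pm1}]$.
The steps below return finitely many units which, together with $1+\Nil(R)$, generate
$R^\times$.
\begin{enumerate}
\item[(1)] Let $\bar R=R/\Nil(R)$. Compute its minimal primes $\fp_i$ and the normalizations
$S_i$ of $\bar R/\fp_i$. Let $O_i$ be the image of $\ZZ[T]$ in~$S_i$. Call $i$ {\rm large} if
the image of $t$ is transcendental over~$O_i$, and {\rm small} otherwise.
\item[(2)] Compute generators of the group $U\subseteq\prod_iS_i^\times$ of all units which
have the same degree in $t$ at any two large indices $i,j$ with $\fp_i+\fp_j\ne\bar R$.
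\item[(3)] Enumerate the cosets of $U\cap\bar R$ in~$U$, and compute Schreier generators of
$U\cap\bar R$. Return lifts of them to~$R$.
\end{enumerate}
\end{algorithm}

\begin{proof}
Each $O_i$ is a ring of cyclotomic integers or a finite field. For large $i$, we have
$S_i=O_i[t^{\pm1}]$ and $S_i^\times=O_i^\times\times\langle t\rangle$. For small~$i$, the ring
$S_i$ is a finite field or the ring of $\Sigma$-integers of a number field, where $\Sigma$
consists of the primes at which $t$ is not a unit. So generators of every $S_i^\times$, and
hence of~$U$, can be computed (see \cite[Section~7.4]{Coh}). Since $\prod S_i$ is an explicitly
given finite $\bar R$-module, membership in $\bar R$ is decidable, and
$\bar R^\times=\bar R\cap\prod S_i^\times$. It remains to show that $\bar R^\times$ is a
subgroup of finite index in~$U$.

For large $i$, the preimage of $\fp_i$ in $\ZZ[T][t^{\pm1}]$ is generated by a prime
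$\mathfrak r_i$ of $\ZZ[T]$. Thus $\bar R/(\fp_i+\fp_j)$ is a Laurent polynomial ring over
$\ZZ[T]/(\mathfrak r_i+\mathfrak r_j)$ for large $i,j$. If it is non-zero, a unit of $\bar R$
has the same degree at $i$ and~$j$. Hence $\bar R^\times\subseteq U$.

A subring of finite additive index contains an ideal of finite index, so its unit group has
finite index as well. The image of $\bar R$ in the product of the large factors is
$O[t^{\pm1}]$, where $O=\ZZ[T]/\bigcap\mathfrak r_i$. The primes $\mathfrak r_i$ are pairwise
incomparable, so $O$ has finite index in $\prod_{i\text{ large}}O_i$. The idempotents of $O$
let us prescribe the degree of a unit independently on each connected component of its
spectrum. Therefore the units of
$$
R_1=O[t^{\pm1}]\times\prod_{i\text{ small}}S_i
$$
form a subgroup of finite index in~$U$. The support of the finitely generated $\bar R$-module
$R_1/\bar R$ consists of primes which strictly contain some $\fp_i$ with $i$ small. These are
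maximal ideals with finite residue fields, so $R_1/\bar R$ is finite. Thus $\bar R^\times$ has
finite index in~$R_1^\times$.
\end{proof}

We can now assemble the isomorphism test. Abelian groups are recognized by
Lemma~\ref{lem:annihilator} and compared by their invariant factors, so we exclude them.

\begin{algorithm}{\bf (Deciding Isomorphism)}\label{alg:iso}\\
Given metabelian presentations of non-abelian groups $G$ and $\tilde G$ on two generators, the
steps below decide whether $G\cong\tilde G$. Let $c$ and $\tilde c$ be the commutators of the
given generators.
\begin{enumerate}
\item[(1)] Compute the abelianizations $A,\tilde A$. If they are not isomorphic, answer no.
Compute the annihilators $I\subseteq\ZZ[A]$ of $G'$ and $\tilde I\subseteq\ZZ[\tilde A]$
of~$\tilde G'$.
\item[(2)] If $A\cong\ZZ^2$, use Algorithm~\ref{alg:ideals} to decide whether $I$ and
$\tilde I$ are monomially equivalent, and return this answer.
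\item[(3)] Otherwise put $R=\ZZ[A]/I$. For each isomorphism $\theta:A\to\tilde A$ with
$\theta(I)=\tilde I$, use $\theta$ to write $\tilde G'=R\tilde c$, and perform Steps (4)
and~(5).
\item[(4)] Compute the set of all $u\in R$ such that some homomorphism $G\to\tilde G$ inducing
$\theta$ maps $c$ to~$u\tilde c$. It is empty or a coset $u_0+\fb$ of an ideal~$\fb$.
\item[(5)] If this set is non-empty, if $\fb$ contains $q-1$ for all $q\in A$, and if the class
of $u_0$ lies in the image of $R^\times$ in $R/\fb$, answer yes.
\item[(6)] If no $\theta$ succeeds, answer no.
\end{enumerate}
\end{algorithm}

\begin{proof}
Step~(1) uses Lemma~\ref{lem:annihilator}, and Step~(2) is correct by
Proposition~\ref{prop:ranktwo}. In Step~(3) there are finitely many~$\theta$, and every
isomorphism $G\to\tilde G$ induces one of them.

Fix $\theta$, and choose $a_0,b_0\in\tilde G$ which lift the images under $\theta$ of the
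classes of $a$ and~$b$. A homomorphism inducing $\theta$ has the form
$a\mapsto(\xi\tilde c)a_0$, $b\mapsto(\zeta\tilde c)b_0$ with $\xi,\zeta\in R$. Under this
substitution a word $r$ takes the value
$$
\Bigl(\bigl(\tfrac{\partial r}{\partial a}\,\xi+\tfrac{\partial r}{\partial b}\,\zeta\bigr)
\tilde c\Bigr)\cdot r(a_0,b_0),
$$
where the Fox derivatives are evaluated in~$R$. If $r$ is a relator of $G$ or $r=[a,b]$, then
$r(a_0,b_0)$ is a computable element of $R\tilde c$. Hence the homomorphisms inducing $\theta$
correspond to the solutions $(\xi,\zeta)$ of an inhomogeneous linear system over~$R$, and $u$
is an affine function of the solution. This justifies Step~(4).

Such a homomorphism is bijective on the abelianizations, and on the derived subgroups it is
multiplication by $u$ on~$R$. So it is an isomorphism if and only if $u\in R^\times$. We thus
have to decide whether $u_0+\fb$ contains a unit. Composition with an inner automorphism of
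$\tilde G$ replaces $u$ by $qu$, for any $q\in A$. If the coset contains a unit~$u$, we get
$(q-1)u\in\fb$ and hence $q-1\in\fb$. This condition can be tested on generators of~$A$. When
it holds, $R/\fb$ is a quotient of~$\ZZ$ and has finitely many units. The image of $R^\times$
in it is then obtained from Algorithm~\ref{alg:units} and the image of $\Nil(R)$. So Step~(5)
is effective, and it succeeds exactly when $\theta$ is induced by an isomorphism.
\end{proof}

This proves Theorem~\ref{thm:groups}.

\end{document}
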